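\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1:}\ }
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Universal stationary therapies for a Cahn--Hilliard\\ tumor growth model with singular potentials}
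\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider a three-dimensional phase field model for tumor growth with chemotaxis, controlled by a cytotoxic drug and a nutrient source. The potential is singular, for instance logarithmic or of double obstacle type, and both the relaxed and the unrelaxed system are admitted. Given an open set $\omega$, a target pattern and $\eps>0$, we construct a single therapy that brings all solutions from an arbitrarily large bounded class within $\eps$ of the target by the time $\eps$, and keeps them there forever. The therapy is supported in $\omega$, is constant in time for $t\ge\eps$, and has a nonnegative drug component. It uses no feedback and depends neither on the initial state nor on the potential. As a consequence, every prescribed evolution of the tumor can be tracked with arbitrary accuracy, and we identify the limit of the optimal states when the controls become cheap.
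\end{abstract}

\section{Introduction}

Diffuse interface models describe a tumor and its host tissue as two phases of a mixture, which exchange mass at a rate governed by a nutrient. We deal with the velocity-free version of the model of Garcke, Lam, Sitka and Styles \cite{GLSS}, in the form studied by Colli, Signori and Sprekels \cite{CSS}. Let $\Omega\subset\R^3$ be a smooth, bounded and connected open set. For $t>0$, the system is
\begin{align}
&\alpha\dt\mu+\dt\ph-\Delta\mu=(P\sigma-A-u)h(\ph) &&\text{in }\Omega,\label{s1}\\
&\mu=\beta\dt\ph-\Delta\ph+F'(\ph)-\chi\sigma &&\text{in }\Omega,\label{s2}\\
&\dt\sigma-\Delta\sigma=-\chi\Delta\ph+B(\sigma_s-\sigma)-D\sigma h(\ph)+w &&\text{in }\Omega,\label{s3}\\
&\partial_n\mu=\partial_n\ph=\partial_n\sigma=0 &&\text{on }\partial\Omega,\label{s4}\\
&(\alpha\mu)(0)=\alpha\mu_0,\quad \ph(0)=\ph_0,\quad\sigma(0)=\sigma_0 &&\text{in }\Omega.\label{s5}
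\end{align}
The phase variable $\ph$ equals $1$ in the tumor and $-1$ in the healthy tissue, $\mu$ is its chemical potential, and $\sigma$ is the nutrient. The constants $P,A,B,D$ are the rates of proliferation, apoptosis, nutrient supply and consumption, $\chi$ measures chemotaxis, and $\sigma_s$ is the nutrient level in the vasculature. The function $h$ satisfies $h(-1)=0$ and $h(1)=1$. The relaxation parameters $\alpha,\beta$ are positive in \cite{CSS} and vanish in the original model. The potentials we have in mind are
\[
F_{\log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-kr^2,\qquad F_{\rm obs}(r)=I_{[-1,1]}(r)-kr^2,
\]
where $I_{[-1,1]}$ is the indicator function of convex analysis. A \emph{therapy} is a pair $(u,w)$, consisting of a cytotoxic drug $u\ge0$ and a supply or removal $w$ of nutrient.

The control theory of such models has mainly dealt with the minimization of tracking functionals. Existence of minimizers and first-order conditions were obtained in \cite{CGRS,GLR} for regular potentials and in \cite{Sig,CSS} for relaxed systems with singular potentials; see \cite{CSS2} for second-order conditions and \cite{CRS} for a recent hyperbolic variant. These results do not say how close the best therapy comes to its target, nor what happens after the final time. Moreover, the optimal therapy depends on the initial state and on all constitutive functions. The long-time behavior of related systems is studied in \cite{CRW,MRS}. A prescribed state is actually reached in \cite{CGMR}, by a sliding mode feedback that measures $\ph$ and acts on the chemical potential in all of~$\Omega$.

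As for controllability, D\'\i az and Ramos \cite{DR} treated equations of Cahn--Hilliard type with sublinear nonlinearities. Results near a given trajectory or steady state can be found in \cite{Guz,BDMM}, and local feedback stabilization in \cite{BCGM}. Hern\'andez-Santamar\'\i a, Majumdar and de Teresa \cite{HMT} proved small-time global approximate and null controllability for the quartic potential on the torus. Their global step uses Fourier modes acting on the whole torus, and they point out its localization in space as an open problem. In all these works the control has no sign and is computed from the state.

We prove that, for singular potentials, no knowledge of the state is needed beyond a bound:
\begin{quote}
\emph{For every target pattern there is one therapy, supported in an arbitrarily small ball and stationary after an arbitrarily short time, under which all tumors in a given bounded class approach the target at once and stay close to it for all times.}
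\end{quote}
This contains small-time global approximate controllability of $\ph$ under the constraint $u\ge0$, but it is a property of a different kind. In a linear system, an additive open-loop control does not affect the difference of two solutions at all.

The proof rests on three observations. First, every function can be approximated by functions that are harmonic outside the control region, except in a thin neighborhood of finitely many segments. The approximants are huge there, but $\ph$ hardly notices this, because $|\ph|\le1$ and segments have zero capacity in $\R^3$. A localized source in \eqref{s1} thus acts like an arbitrary distributed force in \eqref{s2}. Second, a force that presses $\ph$ against the pure phases on a fine grid of small balls has the effect of a high-gain feedback. Third, the source must be delivered very precisely, although it is multiplied by the unknown factor $h(\ph)$. To this end a nutrient peak attracts the tumor by chemotaxis, so that $h(\ph)\approx1$ where the source is applied. The drug that cancels the growth caused by this peak also makes $u$ nonnegative. A further constant dose in a second ball regulates the total mass.

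Several ingredients are classical. The duality proof of Runge approximation goes back to Lax and Malgrange \cite{Lax,Mal}, and large harmonic potentials were used to control perfect fluids by Coron \cite{Cor} and by Glass and Horsin \cite{GH}. That sets of small capacity are invisible, while finely spread sets of large capacity act as a strong absorption, is the theme of Rauch and Taylor \cite{RT}.

Section~\ref{S2} contains the assumptions and the results. In Section~\ref{S3} we construct the stationary force. In Section~\ref{S4} we define the therapy and prove the theorems.

\section{Mathematical setting and main results}\label{S2}

We set
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\partial_nv=0\text{ on }\partial\Omega\},
\]
and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $H$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\overline v$ for the mean value of $v$. For $v\in H$ with $\overline v=0$, let $\cN v\in W$ be the solution with zero mean of $-\Delta\cN v=v$. On such functions, $\|v\|_*:=(v,\cN v)^{1/2}$ is equivalent to the norm of $V^*$.

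We fix a nonempty open set $\omega\subset\Omega$ and assume:
\begin{itemize}
\item[\bf(A1)] $P,B,\chi>0$ and $D\ge0$. Either $\alpha,\beta>0$, the relaxed case {\bf(R)}, or $\alpha=\beta=0$, the unrelaxed case {\bf(U)}.
\end{itemize}
The constants $\alpha,P,B,D,\chi$ are regarded as known. Of the other data we only know that they satisfy the following conditions with some constant $K\ge1$, which may be arbitrarily large.
\begin{itemize}
\item[\bf(F1)] $F=F_1+F_2$, where $F_1$ is convex and lower semicontinuous, $0\le F_1\le K$ in $[-1,1]$, and $F_1=+\infty$ elsewhere.
\item[\bf(F2)] $F_2\in C^1(\R)$, $F_2'$ is Lipschitz continuous, and $|F_2'|\le K$ in $[-1,1]$.
\item[\bf(A2)] On $[-1,1]$, $h$ is nonnegative and $K$-Lipschitz, with $h(-1)=0$ and $h(1)=1$.
\item[\bf(A3)] $\beta,A,\sigma_s\in[0,K]$.
\item[\bf(A4)] $\|\alpha\mu_0+\ph_0\|_{V^*}+\|\sigma_0\|_{V^*}\le K$. In case (U), also $|\overline{\ph_0}|\le1-1/K$.
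\end{itemize}

\begin{definition}\label{def}
Let $u,w$ be bounded and $T^*>0$. A \emph{solution of class $K$} on $[0,T^*]$ is a triple $\mu,\ph,\sigma\in L^2(0,T^*;V)$ with
\[
|\ph|\le1,\qquad \alpha\mu+\ph,\ \sigma\in H^1(0,T^*;V^*),\qquad\beta\ph\in H^1(0,T^*;H),
\]
which satisfies \eqref{s1}--\eqref{s5}, tested by functions in $V$, for some data obeying (F1)--(F2) and (A2)--(A4). Here $F'(\ph)$ stands for $\xi+F_2'(\ph)$, where $\xi\in L^2(0,T^*;H)$ and $\xi\in\partial F_1(\ph)$ almost everywhere.
\end{definition}

We call $(u,w)\in L^\infty(\Omega\times(0,\infty))^2$ a \emph{therapy in $\omega$} if $u\ge0$ and both functions vanish for $x\notin\omega$. Here is our main result.

\begin{theorem}\label{main}
Assume {\rm(A1)}. Let $K\ge1$, $\eps\in(0,1)$, and $\ph_\Omega\in H$ with $|\ph_\Omega|\le1$. Then there are a therapy $(u,w)$ in $\omega$ and a number $a>0$ with the following properties. For $t\ge\eps$, the functions $u$ and $w$ are independent of time and belong to $C^\infty_c(\omega)$. For every $T^*>0$, every solution of class $K$ on $[0,T^*]$ satisfies
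\begin{equation}\label{m1}
\beta\|\ph(t)-\ph_\Omega\|^2+\int_t^{\min\{t+1,T^*\}}\|\ph-\ph_\Omega\|^2\le\eps\qquad\text{for all }t\in[\eps,T^*].
\end{equation}
In case {\rm(U)}, it also satisfies $|\overline\ph|\le1-a/4$ in $[0,T^*]$ and
\begin{equation}\label{m2}
\|\ph(t)-\ph_\Omega\|_{V^*}^2\le\eps\qquad\text{for all }t\in[\eps,T^*].
\end{equation}
Moreover, on intervals $I\subset(0,T^*)$ of length at most one, $\sigma$ is bounded in $L^{6/5}(I;L^2(\Omega\setminus\omega))$ by a constant that depends only on $\Omega,\alpha,P,B,D,\chi,K$.
\end{theorem}

Since $K$ is arbitrary, the theorem can be iterated. In this way we can prescribe the whole evolution.

\begin{theorem}\label{track}
Assume {\rm(A1)}. Let $K\ge1$, $\eps\in(0,1)$, $T>0$, $Q:=\Omega\times(0,T)$, and let $\ph_Q\in L^2(Q)$ and $\ph_\Omega\in H$ take values in $[-1,1]$. Then there is a therapy in $\omega$, independent of time for $t\ge T$, such that every solution of class $K$ on an interval $[0,T^*]\supset[0,T]$ satisfies
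\[
\int_Q|\ph-\ph_Q|^2\le\eps,
\]
as well as the inequality in \eqref{m1}, and in case {\rm(U)} that in \eqref{m2}, for all $t\in[T,T^*]$.
\end{theorem}

We now return to the optimal control problem of \cite{CSS}. Suppose that
\begin{equation}\label{css}
\begin{gathered}
\alpha,\beta>0,\qquad F=F_{\log},\qquad h\in C^2(\R)\cap W^{2,\infty}(\R),\qquad h>0\text{ in }(-1,1),\\
\ph_0\in W,\qquad\|\ph_0\|_\infty<1,\qquad\mu_0,\sigma_0\in V\cap L^\infty(\Omega).
\end{gathered}
\end{equation}
It is proved in \cite{CSS} that every pair of bounded controls then has a unique strong solution, which has the regularity required in Definition~\ref{def}. It is also proved there that, for $\gamma_1,\gamma_2>0$, $\ph_\Omega\in H$, $\ph_Q\in L^2(Q)$ and $n\in\mathbb N$, the following problem has a solution:
\begin{itemize}
\item[$\boldsymbol{(CP)_n}$] Minimize
$\displaystyle\frac{\gamma_1}2\|\ph(T)-\ph_\Omega\|^2+\frac{\gamma_2}2\int_Q|\ph-\ph_Q|^2+\frac1{2n}\int_Q(u^2+w^2)$
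subject to \eqref{s1}--\eqref{s5}, $\,0\le u\le n\mathbf 1_\omega$ and $|w|\le n\mathbf 1_\omega$.
\end{itemize}
In the limit of cheap controls, the only trace left by the state system is the constraint $|\ph|\le1$.

\begin{corollary}\label{cor}
Assume {\rm(A1)--(A3)} and \eqref{css}. Let $\ph_n$ be any optimal state for $(CP)_n$, and let $\Pi$ denote truncation to $[-1,1]$. Then $\ph_n\to\Pi\ph_Q$ in $L^2(Q)$ and $\ph_n(T)\to\Pi\ph_\Omega$ in~$H$.
\end{corollary}

\begin{remark}
The theorems apply to every solution, so their proofs need neither existence nor uniqueness. For completeness, we recall how solutions are obtained in case (U) when $\ph_0\in V$, $|\ph_0|\le1$ and $\sigma_0\in H$. In a Galerkin scheme with the Moreau--Yosida regularization of $F_1$, one tests the three equations by $\mu$, $\dt\ph$ and $\sigma-\chi\ph$. As long as $|\overline\ph|\le1-a/8$ and $\|\ph\|\le2|\Omega|^{1/2}$, convexity gives $\xi(\ph-\overline\ph)\ge\frac a8|\xi|-K$. Hence $|\overline\mu|$ is bounded by a multiple of $1+\|\nabla\mu\|+\|\sigma\|$, and Gronwall's lemma bounds the energy. This makes the restriction on $\|\ph\|$ inactive for small regularization parameters. By compactness, a solution exists until $|\overline\ph|$ reaches $1-a/8$. Under the therapy of Theorem~\ref{main} this never happens.
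\end{remark}

\begin{remark}
The singularity of $F$ is essential. As $|\ph|\le1$, Theorem~\ref{main} yields approximation in every $L^q$ with $q<\infty$, while $\sigma$ stays bounded outside $\omega$. Let instead $F(r)=\frac14(r^2-1)^2$, let $h$ be bounded, and put $O:=\Omega\setminus\overline\omega$. Suppose that a sequence of solutions satisfies $\ph_n\to\ph_\Omega$ in $L^3(O\times I)$ and $\sigma_n\rightharpoonup\sigma$ in $L^{6/5}(O\times I)$. Then $\mu_n$ converges as a distribution to $\mu=-\Delta\ph_\Omega+F'(\ph_\Omega)-\chi\sigma$, and $\Delta\mu+\alpha\chi\dt\sigma\in L^{6/5}(O\times I)$. Averaging against a test function of time and using elliptic regularity twice, we find $\ph_\Omega\in W^{2,6/5}_{\rm loc}(O)$. So no pattern with a sharp interface in $O$ can be approximated in this way.

The condition on $\overline{\ph_0}$ cannot be dropped either. In case (U) with $F=F_{\rm obs}$ and bounded $\sigma_0$, the state $\ph\equiv-1$ persists under every therapy.
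\end{remark}

\begin{remark}
The doses are very large, and we give no bound for them. The function $w$ changes sign, and the construction uses the exact values of $\alpha,P,B,D$. The results thus describe what the model permits and are not a clinical protocol. The case $\alpha=0<\beta$ is not covered.
\end{remark}

We will use the embedding $W\subset C^{0,1/2}(\overline\Omega)$ and three more known facts. First, the Neumann heat semigroup preserves positivity, is a contraction in $L^1(\Omega)$, and satisfies
\begin{equation}\label{heat}
\|e^{t\Delta}v\|\le C(1+t^{-3/4})\|v\|_1 .
\end{equation}
Second, for every ball $\omega_0\Subset\Omega$ there is a constant $C_H$ such that Hardy's inequality
\begin{equation}\label{hardy}
\int_{\Omega\setminus\omega_0}\frac{v^2}{\dist(x,\omega_0)^2}\le C_H\|\nabla v\|^2
\end{equation}
holds for all $v\in V$ that vanish in $\omega_0$. Third, the heat equation with homogeneous Neumann conditions can be driven from any datum in $H$ to zero, in any positive time, by a bounded source supported in any given ball \cite{FI,FGGP}.

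The letter $C$ denotes constants that depend only on $\Omega,\alpha,P,B,D,\chi$ and $K$. Further dependencies are indicated explicitly.

\section{The stationary problem}\label{S3}

\subsection{Approximation by harmonic potentials}

\begin{lemma}\label{runge}
Let $m^*\in H$ and $\gamma>0$. There are a ball $\omega_0\Subset\omega$, a function $m\in W$ with $\Delta m\in C_c^\infty(\omega_0)$, and a Lipschitz function $\eta:\Omega\to[0,1]$ vanishing in $\omega_0$, such that
\begin{equation}\label{r}
\|1-\eta\|_V+\|\eta(m-m^*)\|\le\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\in\omega$. For $n\in\mathbb N$, let $\Sigma_n\subset\Omega$ be a connected finite union of closed segments that contains $x_0$ and satisfies $d_n:=\dist(\cdot,\Sigma_n)\le1/n$ in $\Omega$. For small $\varrho>0$ put
\[
\eta_n:=\min\Big\{1,\frac{(\ln(d_n/\varrho^2))^+}{|\ln\varrho|}\Big\}.
\]
Since $|\{d_n<t\}|=O(t^2)$, we have $\|1-\eta_n\|_V^2=O(1/|\ln\varrho|)$ as $\varrho\to0$. We fix $\varrho$ so small that $\|1-\eta_n\|_V\le1/n$, that $U_n:=\{d_n<\varrho^2\}\Subset\Omega$, and that the ball $\omega_{0,n}$ with center $x_0$ and radius $\varrho^2$ is compactly contained in $\omega$. The open set $U_n$ is connected and contains $\omega_{0,n}$, and $\eta_n$ vanishes in it.

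Let $\mathcal M_n:=\{m\in W:\Delta m\in C_c^\infty(\omega_{0,n})\}$. Let $v_n$ be the component of $m^*$ orthogonal to $\mathcal M_n$ in $L^2(\Omega\setminus U_n)$, extended by zero. Then $\|v_n\|$ is the distance of $m^*$ from $\mathcal M_n$ in that space, and $\|v_n\|^2=(m^*,v_n)$. So it suffices to show that $v_n\rightharpoonup0$ in $H$.

As $\mathcal M_n$ contains the constants, $q_n:=\cN v_n$ is well defined, and it is bounded in $W$. For every $g\in C_c^\infty(\omega_{0,n})$ with zero mean, $(q_n,g)=(v_n,\cN g)=0$. Thus $q_n$ is constant in $\omega_{0,n}$. Being harmonic in $U_n$, it is constant in $U_n$, and in particular on $\Sigma_n$. By the uniform H\"older bound, the oscillation of $q_n$ in $\Omega$ tends to zero. Hence $q_n\rightharpoonup0$ in $W$, and $v_n=-\Delta q_n\rightharpoonup0$ in $H$.
\end{proof}

\subsection{A family of obstacle problems}

Given a ball $\omega_0\Subset\Omega$, $m\in H$ and $c\in\R$, we set
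\begin{gather*}
\cC:=\{v\in V:|v|\le1\},\qquad\cC_0:=\{v\in\cC:v=1\text{ in }\omega_0\},\\
E_c(v):=\frac12\|\nabla v\|^2-\iO(m+c)v .
\end{gather*}
By Poincar\'e's inequality for functions vanishing in $\omega_0$, $E_c$ has a unique minimizer $\psi_c$ in $\cC_0$, and $c\mapsto\psi_c$ is Lipschitz continuous with values in $V$. We define the excess
\[
\cE_c(v):=E_c(v)-E_c(\psi_c)\qquad\text{for }v\in\cC .
\]
The variational inequality for $\psi_c$ gives
\begin{equation}\label{conv}
\cE_c(v)\ge\tfrac12\|\nabla(v-\psi_c)\|^2\qquad\text{for }v\in\cC_0 .
\end{equation}
Furthermore,
\begin{equation}\label{mono}
\psi_c\le\psi_{c'}\ \text{ if }c\le c',\qquad\lim_{c\to+\infty}\overline{\psi_c}=1,\qquad\lim_{c\to-\infty}\overline{\psi_c}=-1+\frac{2|\omega_0|}{|\Omega|}.
\end{equation}
The first property follows by testing the two variational inequalities with $\min\{\psi_c,\psi_{c'}\}$ and $\max\{\psi_c,\psi_{c'}\}$, respectively. The limits follow by dividing $E_c(\psi_c)\le E_c(v)$, $v\in\cC_0$, by~$|c|$.

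Below, $c$ will represent the constant part of the chemical potential, which we cannot prescribe. The next result says that the energy well is steep for every $c$, that its bottom lies near the target for moderate $c$, and that the sign of a large $c$ can be read off in $\omega$.

\begin{proposition}\label{trap}
Let $\ph^\circ\in H$ with $|\ph^\circ|\le1$, and let $\delta\in(0,1)$. There are a ball $\omega_0\Subset\omega$ with $|\omega_0|\le\delta$, a function $m\in W$ with $\Delta m\in C^\infty_c(\omega_0)$, a function $\rho\in C_c^\infty(\omega)$ with $\rho\ge0$ and $\iO\rho=1$, and a number $c_1>0$ such that, for all $v\in\cC_0$,
\begin{align}
\|v-\psi_c\|^2&\le\delta\,(1+\cE_c(v))&&\text{for all }c\in\R,\label{t1}\\
\|\psi_c-\ph^\circ\|^2&\le\delta&&\text{if }|c|\le c_1,\label{t2}\\
\iO\rho\,|v-\sign c|&\le\delta\,(1+\cE_c(v))&&\text{if }|c|\ge c_1.\label{t3}
\end{align}
\end{proposition}

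\begin{proof}
We use small parameters $\delta',l,1/N,\gamma$, to be chosen in this order.

\step{Construction}
Take a ball $\omega_1\Subset\omega$ with $|\omega_1|\le\delta'$ and a nonzero $\theta_0\in C_c^\infty(\omega_1)$ with values in $[0,1]$. Set
\[
\rho:=\frac{\theta_0^2}{\|\theta_0\|^2},\qquad c_1:=\frac{1+16\|\nabla\theta_0\|^2}{\delta\|\theta_0\|^2}.
\]
For small $l$, the closed cubes of the grid $l\mathbb Z^3$ that lie in $\Omega\setminus\overline{\omega_1}$ cover $\Omega$ up to a set of measure at most $2\delta'$. In the interior of each of them we place, always in the same position, two disjoint closed balls of volume $\delta'l^3$, called positive and negative. Let $S_+$ and $S_-$ be the unions of the balls with half the radius that are concentric to the positive and the negative ones. Poincar\'e's inequality in the unit cube and scaling give, for either sign,
\begin{equation}\label{poin}
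\|y\|^2\le8\delta'+C'\Big(l^2\|\nabla y\|^2+\int_{S_\pm}|y|\Big)\qquad\text{for }y\in V\text{ with }|y|\le2 .
\end{equation}
Here and below, $C'$ depends only on $\delta'$ and $\Omega$.

Let $\theta_\pm$ be smooth functions with values in $[0,1]$, equal to $1$ in $S_\pm$ and supported in the balls of the respective sign. Choose $\psi^*\in C_c^\infty(\Omega\setminus\overline{\omega_1})$, equal to $1$ in the positive and to $-1$ in the negative balls, with $|\psi^*|\le1$ and $\|\psi^*-\ph^\circ\|^2\le C\delta'$. We apply Lemma~\ref{runge} to
\[
m^*:=-\Delta\psi^*+N(\theta_+-\theta_-)
\]
and obtain $\omega_0$, $m$ and $\eta$. Note that $|\omega_0|\le\gamma^2\le\delta$ for small $\gamma$.

\step{A comparison inequality}
Let $v\in\cC_0$, $\psi\in\cC\cap W$ and $y:=v-\psi$. Let $\zeta:\Omega\to[0,1]$ be Lipschitz and vanish in $\omega_0$. Then $v':=\psi+(1-\zeta^2)y$ belongs to $\cC_0$, so $\cE_c(v)\ge E_c(v)-E_c(v')$. By the Cauchy--Schwarz inequality,
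\[
|(1-\zeta^2)\nabla y-2\zeta y\nabla\zeta|^2\le(1-\zeta^2)|\nabla y|^2+4y^2|\nabla\zeta|^2 .
\]
Since $|y|\le2$, it follows that
\begin{equation}\label{comp}
\cE_c(v)\ge\frac12\|\zeta\nabla y\|^2-\iO\zeta^2(m+c+\Delta\psi)\,y-8\|\nabla\zeta\|^2 .
\end{equation}
We will take $\zeta=\eta\theta$ with $\theta\in\{1,\theta_0,\theta_+,\theta_-\}$. By \eqref{r}, for small $\gamma$ the following operations cause a total error of at most $1$, uniformly in $v$ and $c$: replacing $m$ by $m^*$, replacing $8\|\nabla\zeta\|^2$ by $16\|\nabla\theta\|^2$, and omitting $\eta^2$ from $c_1\iO\eta^2\theta_0^2|y|$ or from $N\int_{S_\pm}\eta^2|y|$.

\step{Proof of \eqref{t3}}
Let $\pm c\ge c_1$, and take $\psi=\pm1$ and $\theta=\theta_0$. Since $m^*=0$ in $\omega_1$ and $-cy\ge c_1|y|$, we get
\[
c_1\iO\theta_0^2\,|v\mp1|\le\cE_c(v)+16\|\nabla\theta_0\|^2+1 .
\]
This implies \eqref{t3}, by the choice of $c_1$.

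\step{Proof of \eqref{t2}}
Let $|c|\le c_1$, and take $v=\psi_c$, $\psi=\psi^*$ and $\theta=1$. We have $-(m^*+\Delta\psi^*)y=N(\theta_++\theta_-)|y|$, whence
\[
\frac12\|\eta\nabla y\|^2+N\int_{S_+}|y|\le2c_1|\Omega|+1 .
\]
Now $\|\nabla(\eta y)\|\le\|\eta\nabla y\|+2\gamma$ and $\|y\|\le\|\eta y\|+2\gamma$. Applying \eqref{poin} to $\eta y$, we obtain
\begin{equation}\label{x2}
\|\psi_c-\ph^\circ\|^2\le C(\delta'+\gamma^2)+C'(l^2+N^{-1})(1+c_1).
\end{equation}

\step{Proof of \eqref{t1}}
Let $\pm c\ge0$, and take $\psi=\pm1$ and $\theta=\theta_\pm$. On the support of $\theta_\pm$ we have $m^*=\pm N\theta_\pm$, and $-cy\ge0$. Therefore
\[
N\int_{S_\pm}|v\mp1|\le\cE_c(v)+16\|\nabla\theta_\pm\|^2+1 .
\]
We use this for $v$ and for $\psi_c$, and apply \eqref{poin} to $v-\psi_c$. Together with \eqref{conv}, this gives
\begin{equation}\label{x1}
\|v-\psi_c\|^2\le8\delta'+C'(l^2+N^{-1})\,\cE_c(v)+C'N^{-1}(1+\|\nabla\theta_\pm\|^2).
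\end{equation}
The number $c_1$ does not depend on $l,N,\gamma$, and $\theta_\pm$ does not depend on $N,\gamma$. Hence \eqref{x2} and \eqref{x1} yield \eqref{t2} and \eqref{t1} when the parameters are chosen in the stated order.
\end{proof}

In the evolution, the constraint $v=1$ in $\omega_0$ will only be enforced by a penalty. Fix $b_0\in C^\infty(\overline\Omega)$ with $0<b_0\le1$ in $\omega_0$ and $b_0=0$ elsewhere.

\begin{lemma}\label{pen}
Let $J\subset\R$ be compact. Let $\Phi:\cC\times J\to\R$ be bounded from below and sequentially lower semicontinuous for the weak topology of $V\times\R$, and let its sublevel sets be bounded. If $\Phi\ge0$ on $\cC_0\times J$, then for all sufficiently large $\Lambda$
\[
\Phi(v,c)+\frac\chi2\Lambda\iO b_0(1-v)\ge-1\qquad\text{on }\cC\times J .
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails at points $(v_n,c_n)$ for a sequence $\Lambda_n\to\infty$. Then $\Phi(v_n,c_n)<-1$ and $\iO b_0(1-v_n)\to0$. A subsequence converges weakly to a point of $\cC_0\times J$ at which $\Phi\le-1$, a contradiction.
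\end{proof}

\section{The control problem}\label{S4}

\subsection{Construction of the therapy}

The therapy depends on five parameters, which will be fixed in the order
\[
X\ \text{(large)},\qquad a\in(0,1/K]\ \text{(small)},\qquad\lambda\ge1\ \text{(large)},\qquad\delta\ \text{(small)},\qquad\Lambda\ \text{(large)}.
\]
Constants $C_X$ may also depend on $X$, and constants $C_\lambda$ on $X$ and $\lambda$. None of $C,C_X,C_\lambda$ depends on $\delta$, on $\Lambda$, on the solution or on $T^*$.

We apply Proposition~\ref{trap} with $\ph^\circ:=(1-a)\ph_\Omega$ and set $g:=-\Delta m\in C^\infty_c(\omega_0)$.

\step{Switching on the potential}
We choose $t_1\le\eps/4$ and bounded functions $\hat m,\hat g$ with
\begin{equation}\label{mhat}
\alpha\dt\hat m-\Delta\hat m=\hat g,\qquad\partial_n\hat m=0,\qquad(\hat m,\hat g)=(m,g)\ \text{ for }t>t_1 .
\end{equation}
In case (U), let $t_1:=1/\Lambda$ and $\hat m=\hat g=0$ for $t\le t_1$. In case (R), let $t_1:=\eps/4$ and $\hat m=\hat g=0$ for $t\le t_1/2$. On $(t_1/2,t_1)$ we then drive $\hat m-m$ from $-m$ to $0$ by a bounded source $\hat g-g$ supported in a compact subset of $\omega_0$. In both cases $\hat g$ vanishes for $t\le1/\Lambda$ if $\Lambda$ is large, and neither its size nor its spatial support depends on~$\Lambda$.

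\step{The controls}
Take $\rho_0\in C_c^\infty(\omega_0)$ with $\rho_0\ge0$ and $\iO\rho_0=1$. We put
\[
\hat\lambda(t):=\lambda\mathbf 1_{\{t>t_1\}},\qquad f:=\hat g+\tfrac12\hat\lambda\rho_0,\qquad b(x,t):=\Lambda b_0(x)\min\{\Lambda t,1\},
\]
and define
\begin{equation}\label{ther}
u:=Pb-f+\hat\lambda\rho,\qquad w:=\dt b-\Delta b+(B+D)b .
\end{equation}
For large $\Lambda$ we have
\begin{equation}\label{fb}
|f|\le Pb\qquad\text{and}\qquad f^2\le b .
\end{equation}
Hence $u\ge0$. So $(u,w)$ is a therapy in $\omega$, and it is smooth and stationary for $t>t_1$.

\step{Further conditions on $\Lambda$}
The function $\ell(c):=\alpha c+\overline{\psi_c}$ is continuous and nondecreasing. We set
\[
M^*:=1-a/4\quad\text{in case (U)},\qquad M^*:=M_1+\alpha c_1+3\quad\text{in case (R)},
\]
where $M_1$ is the constant of type $C_X$ found in \eqref{load1} below, whose derivation does not involve $M^*$. We fix $c_2>c_1$ with $\ell(-c_2)<-M^*$ and $\ell(c_2)>M^*$. In case (U) this is possible by \eqref{mono}, provided that $\delta<a|\Omega|/8$.

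By \eqref{t1} and \eqref{t3}, Lemma~\ref{pen} applies to $1+\cE_c(v)-\delta^{-1}\|v-\psi_c\|^2$ and to $1+\cE_c(v)-\delta^{-1}\iO\rho|v-\sign c|$. Thus, for large $\Lambda$ and all $v\in\cC$,
\begin{align}
\|v-\psi_c\|^2&\le\delta\Big(2+\cE_c(v)+\frac\chi2\Lambda\iO b_0(1-v)\Big)&&\text{if }|c|\le c_2,\label{p1}\\
\iO\rho\,|v-\sign c|&\le\delta\Big(2+\cE_c(v)+\frac\chi2\Lambda\iO b_0(1-v)\Big)&&\text{if }c_1\le|c|\le c_2.\label{p2}
\end{align}

In case (R) we need one more inequality. Let $L:=c_2+\sup|\hat m|$, $\kappa:=C_H^{-1/2}$, and
\[
\vartheta:=(1+n\dist(\cdot,\omega_0))^{-\kappa},\quad\text{with $n$ so large that}\quad\int_{\Omega\setminus\omega_0}\vartheta^2\le\min\Big\{\delta,\frac1{2L}\Big\}.
\]
The function $\vartheta$ is Lipschitz and bounded away from zero. It satisfies $\vartheta=1$ in $\omega_0$, $\|\vartheta^2\|^2\le2\delta$, and $|\nabla\vartheta|\le\kappa\vartheta/\dist(\cdot,\omega_0)$ outside $\omega_0$. For $v\in\cC$ and $Y:=1-v$, put
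\[
\Phi_0(v):=\|\nabla(\vartheta Y)\|^2-\iO|\nabla\vartheta|^2Y^2-L\iO\vartheta^2Y .
\]
By \eqref{hardy}, $\Phi_0\ge-1$ on $\cC_0$. Lemma~\ref{pen} then gives, for large $\Lambda$,
\begin{equation}\label{p3}
\Phi_0(v)+\frac\chi2\Lambda\iO b_0(1-v)\ge-2\qquad\text{for all }v\in\cC .
\end{equation}

\subsection{Behavior of the controlled system}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(\mu,\ph,\sigma)$ be a solution of class $K$ on $[0,T^*]$ for the therapy \eqref{ther}. We introduce
\[
\nu:=\mu-\hat m,\qquad s:=\sigma-b,\qquad z:=\alpha\nu+\ph,\qquad M:=\overline z,\qquad p:=\iO b\,(1-\ph)\ge0 .
\]
By \eqref{mhat} and \eqref{ther}, the system becomes
\begin{align}
&\dt z-\Delta\nu=R:=(Ps-A)h(\ph)+f\,(h(\ph)-1)+\hat\lambda\big(\tfrac12\rho_0-\rho\,h(\ph)\big),\label{n1}\\
&\nu=\beta\dt\ph-\Delta\ph-\hat m-\chi b+\xi+F_2'(\ph)-\chi s,\label{n2}\\
&\dt s-\Delta s+(B+Dh(\ph))s=-\chi\Delta\ph+B\sigma_s+Db\,(1-h(\ph)),\label{n3}
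\end{align}
with $z(0)=\alpha\mu_0+\ph_0$ and $s(0)=\sigma_0$. Put $r:=1+\|s\|_1+p^{1/2}$. From (A2) and \eqref{fb} we get $\|f(h(\ph)-1)\|^2\le Cp$. Since $|\Omega|M'=\iO R$, it follows that
\begin{equation}\label{R}
\|R\|_1\le C(\hat\lambda+r),\qquad\Big|\,|\Omega|M'-\hat\lambda\Big(\frac12-\iO\rho\,h(\ph)\Big)\Big|\le Cr .
\end{equation}

We argue by continuation. Let $T'$ be the largest time in $(0,T^*]$ such that
\begin{equation}\label{boot}
|M|\le M^*\ \text{ in }[0,T'],\qquad\int_Ip\le X\ \text{ for all intervals $I\subset(0,T')$ with }|I|\le1 .
\end{equation}
It exists, because $p$ is bounded, $M$ is continuous, and $|M(0)|<M^*$. In the following five estimates, $t\le T'$ and $I$ is any interval as in \eqref{boot}.

\step{First estimate}
We write $s=s_1+s_2$, where
\[
\dt s_1-\Delta s_1+Bs_1=-\chi\Delta\ph,\qquad s_1(0)=\sigma_0,
\]
with Neumann conditions. Testing by $(B-\Delta)^{-1}s_1$ gives
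\[
\frac12\frac d{dt}\big(s_1,(B-\Delta)^{-1}s_1\big)+\|s_1\|^2\le\chi\|\ph\|\,\|s_1\|\le\frac12\|s_1\|^2+C .
\]
Hence $\|s_1(t)\|_{V^*}\le C$ and $\int_I\|s_1\|^2\le C$. The function $s_2$ vanishes initially and solves
\[
\dt s_2-\Delta s_2+(B+Dh(\ph))s_2=q:=B\sigma_s-Dh(\ph)s_1+Db\,(1-h(\ph)),
\]
where $\int_I\|q\|_1\le C_X$. As $h\ge0$, the comparison principle yields
\[
|s_2(t)|\le\int_0^te^{-B(t-t')}e^{(t-t')\Delta}|q(t')|\,dt' .
\]
Since $B>0$, we obtain $\|s_2(t)\|_1\le C_X$. By \eqref{heat} and $t^{-3/4}\in L^{6/5}(0,1)$, we also obtain $\|s_2\|_{L^{6/5}(I;H)}\le C_X$. Altogether,
\begin{equation}\label{e1}
\|r\|_{L^2(I)}+\|s\|_{L^{6/5}(I;H)}\le C_X .
\end{equation}

\step{Second estimate}
Let $t\le t_1$, so that $\hat\lambda=0$. By \eqref{R}, \eqref{e1} and (A4),
\begin{equation}\label{load1}
|M(t)|\le|M(0)|+C_Xt_1^{1/2}\le M_1
\end{equation}
with a constant $M_1$ of type $C_X$. In case (U), where $t_1=1/\Lambda$, the first inequality gives $|M(t)|\le1-3a/4$ for large $\Lambda$.

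In case (R), we test \eqref{n1} by $(1-\Delta)^{-1}z$, whose supremum norm is at most $C\|z\|$. Using $\alpha\nu=z-\ph$, we find
\[
\frac12\frac d{dt}\|z\|_{V^*}^2+\frac1\alpha\|z\|^2\le C\|z\|_{V^*}^2+C(1+\|R\|_1)\|z\| .
\]
By Young's inequality and Gronwall's lemma,
\begin{equation}\label{load2}
\|z(t)\|_{V^*}^2+\alpha\int_0^t\|\nu\|^2\le C_X\qquad\text{for }t\le t_1 .
\end{equation}
This is trivially true in case (U) as well. We set $c(t):=0$ for $t<t_1$.

\step{Third estimate}
In this step and the next one, $t\ge t_1$ and $I\subset(t_1,T')$; both steps are void if $T'\le t_1$. Let $c(t)$ be the smallest number in $[-c_2,c_2]$ with $\ell(c(t))=M(t)$. We set
\[
\Psi(t):=\psi_{c(t)},\qquad y:=\ph-\Psi,\qquad e:=z-\alpha c-\Psi=\alpha(\nu-c)+y,\qquad\cG:=2+\cE_c(\ph)+\frac\chi2p .
\]
Then $|y|\le2$ and $\overline e=0$, and \eqref{p1} gives $\|y\|^2\le\delta\cG$. In particular, $\cG\ge0$. Since $\psi_c$ is monotone in $c$,
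\begin{equation}\label{bv}
\|\Psi(t)-\Psi(t')\|_1\le|\Omega|\,|M(t)-M(t')|\le\int_{t'}^t\|R\|_1\qquad\text{for }t'<t .
\end{equation}
The point of this bound is that it does not involve the size of $m$.

We now compute as if $\|\dt\Psi\|_1\le\|R\|_1$. To justify this, note that $\Psi$ is continuous in $L^1(\Omega)$ and takes values in a compact subset of $V$, so it is continuous in $V$. Its mollifications in time therefore converge uniformly in $V$, and by \eqref{bv} their derivatives are bounded in $L^1(\Omega)$ by the mollifications of $\|R\|_1$. Working with them and passing to the limit gives the next two inequalities in the sense of distributions.

First, we test \eqref{n2} by $y$. We have
\[
(\nabla\ph,\nabla y)-(m+c,y)\ge\cE_c(\ph),\qquad-(b,y)=p,\qquad(\xi,y)\ge-K|\Omega| ,
\]
by convexity, because $\Psi=1$ in $\omega_0$, and by (F1), respectively. Hence
\begin{equation}\label{a}
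\frac\beta2\frac d{dt}\|y\|^2+\cG+\frac\chi2p\le(\nu-c,y)+C+\chi\iO|s|\,|y|+2\beta\|R\|_1 .
\end{equation}
Second, we test \eqref{n1} by $\cN e$. Since $(\nu,e)=(\nu-c,e)$ and $\|\cN e\|_\infty\le C\|e\|$, we get
\begin{equation}\label{b}
\frac12\frac d{dt}\|e\|_*^2+\alpha\|\nu-c\|^2+(\nu-c,y)\le C\|R\|_1\|e\| .
\end{equation}
Consider the continuous function $\cL:=\frac12\|e\|_*^2+\frac\beta2\|y\|^2$. Adding \eqref{a} and \eqref{b}, and using \eqref{R} and $\|e\|\le\alpha\|\nu-c\|+C$, we obtain
\[
\cL'+\frac\alpha2\|\nu-c\|^2+\cG\le C(\lambda+r)^2 .
\]
Moreover, $\cL\le C(1+\alpha\|\nu-c\|^2)$. Since $e=(z-\overline z)-(\Psi-\overline\Psi)$, \eqref{load2} gives $\cL(t_1)\le C_X$. Thus $\cL'+C^{-1}\cL\le C(\lambda+r)^2$, and \eqref{e1} implies $\cL\le C_\lambda$ uniformly in time. Integration over $I$ now yields
\begin{equation}\label{e3}
\int_I\big(\alpha\|\nu-c\|^2+\cG\big)\le C_\lambda,\qquad\int_I\|y\|^2\le C_\lambda\delta .
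\end{equation}

\step{Fourth estimate}
We show that the mass regulates itself. Let
\[
d_+:=(M-\ell(c_1))^+,\qquad d_-:=(\ell(-c_1)-M)^+ .
\]
Where $d_+>0$ we have $c>c_1$, so that \eqref{p2} and (A2) give $\iO\rho\,h(\ph)\ge1-K\delta\cG$. Where $d_->0$ we have $c<-c_1$, and likewise $\iO\rho\,h(\ph)\le K\delta\cG$. By \eqref{R}, almost everywhere in $\{d_\pm>0\}$,
\[
|\Omega|\,d_\pm'\le-\frac\lambda2+Cr+K\lambda\delta\cG\le-\frac\lambda4+k,\qquad k:=\frac{Cr^2}\lambda+K\lambda\delta\cG .
\]
By \eqref{e1} and \eqref{e3}, $\int_Ik\le C_X/\lambda+C_\lambda\delta$. We choose first $\lambda$ and then $\delta$ such that
\[
\lambda\ge\frac{32|\Omega|(M_1+1)}\eps\qquad\text{and}\qquad\int_Ik\le\frac{a|\Omega|}4 .
\]
In particular, $\int_{t'}^tk\le\frac{a|\Omega|}4+\frac\lambda8(t-t')$ for all $t'<t$. We integrate from the last zero of $d_\pm$ before $t$, or from $t_1$ if there is none, and get
\begin{equation}\label{d}
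d_\pm(t)\le\frac a4+\Big(d_\pm(t_1)-\frac{\lambda(t-t_1)}{8|\Omega|}\Big)^+ .
\end{equation}
Since $|\ell(0)|\le1$, we have $d_\pm(t_1)\le M_1+1$. Therefore
\begin{equation}\label{e4}
d_\pm(t)\le a/4\qquad\text{for }t\ge\eps/2 .
\end{equation}
Another consequence of \eqref{d} is
\[
|M(t)|\le\max\big\{|M(t_1)|,\,|\ell(c_1)|,\,|\ell(-c_1)|\big\}+a/4 .
\]
In case (R), the right-hand side is at most $M_1+\alpha c_1+2$. In case (U), \eqref{t2} gives $|\ell(\pm c_1)|\le1-a+C\delta^{1/2}$, so it is at most $1-a/2$ for small $\delta$. Together with the second estimate, this shows that
\begin{equation}\label{imp1}
|M|<M^*\qquad\text{in }[0,T'] .
\end{equation}

\step{Fifth estimate}
We claim that
\begin{equation}\label{imp2}
\int_Ip\le C_0+C_\lambda\delta^{1/6},
\end{equation}
where $C_0$ is a constant of type $C$, and in particular independent of $X$ and $\lambda$. The interval $(0,1/\Lambda)$ contributes at most $2|\Omega|$, so we may assume that $I\subset(1/\Lambda,T')$.

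In case (U) we have $t_1=1/\Lambda$ and $e=y$, and the sum of \eqref{a} and \eqref{b} gives
\[
\frac12\frac d{dt}\|y\|_*^2+\frac\chi2p\le C+C(\lambda+r+\|s\|)\,\|y\| .
\]
As $|y|\le2$, we have $\|y\|_*\le C$ and, by \eqref{e3}, $\|y\|_{L^6(I;H)}\le C_\lambda\delta^{1/6}$. So \eqref{imp2} follows from \eqref{e1} and H\"older's inequality.

In case (R) we test \eqref{n2} by $-\vartheta^2Y$, where $Y:=1-\ph$. We use $-\xi Y\ge-K$, $|\hat m+c|\le L$, and the identity
\[
\big(\nabla Y,\nabla(\vartheta^2Y)\big)=\|\nabla(\vartheta Y)\|^2-\iO|\nabla\vartheta|^2Y^2 .
\]
Since $\vartheta=1$ on the support of $b$, we obtain
\[
\frac\beta2\frac d{dt}\|\vartheta Y\|^2+\Phi_0(\ph)+\chi p\le C+2\|\vartheta^2\|\,\big(\|\nu-c\|+\chi\|s\|\big).
\]
By \eqref{p3}, $\Phi_0(\ph)+\chi p\ge\frac\chi2p-2$. We integrate over $I$ and recall that $\|\vartheta Y\|\le C$ and $\|\vartheta^2\|\le(2\delta)^{1/2}$. Then \eqref{imp2} follows from \eqref{e1}, \eqref{load2} and \eqref{e3}.

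\step{Conclusion}
We fix $X:=C_0+2$ and require $C_\lambda\delta^{1/6}\le1$. By \eqref{imp1} and \eqref{imp2}, both conditions in \eqref{boot} hold with room to spare, so $T'=T^*$. This proves the bound on $\overline\ph=M$ in case (U). The bound on $\sigma$ follows from \eqref{e1}, since $\sigma=s$ outside $\omega$.

Let $t\ge\eps/2$, and let $c'$ be the point of $[-c_1,c_1]$ closest to $c(t)$. By monotonicity and \eqref{e4},
\[
\|\Psi(t)-\psi_{c'}\|_1\le|\Omega|\,|M(t)-\ell(c')|\le a|\Omega|/4 .
\]
In view of \eqref{t2} and the choice of $\ph^\circ$, this gives
\begin{equation}\label{f1}
\|\Psi(t)-\ph_\Omega\|^2\le C(a+\delta)\qquad\text{for }t\ge\eps/2 .
\end{equation}

It remains to bound $y$ pointwise in time. Let $Z:=\beta\|y\|^2$ in case (R) and $Z:=\|y\|_*^2$ in case (U). From \eqref{a} in the first case, and from the sum of \eqref{a} and \eqref{b} in the second, we have
\[
Z'\le C\big(\lambda+r+\alpha\|\nu-c\|\big).
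\]
The right-hand side is bounded in $L^2(I)$ by $C_\lambda$, and $\int_IZ\le C_\lambda\delta$ for $I\subset(t_1,T^*)$. Take $\delta^{1/2}\le\eps/2$ and $t\ge\eps$. We integrate from $t'$ to $t$ and average over $t'\in(t-\delta^{1/2},t)$, to find
\begin{equation}\label{f2}
Z(t)\le C_\lambda\delta^{1/4}\qquad\text{for }t\ge\eps .
\end{equation}
By \eqref{e3}, \eqref{f1} and \eqref{f2}, the left-hand sides of \eqref{m1} and, in case (U), of \eqref{m2} are at most $Ca+C_\lambda\delta^{1/4}$. We therefore take $a$ with $Ca\le\eps/2$, then $\lambda$ as in the fourth estimate, then $\delta$ so small that $C_\lambda\delta^{1/4}\le\eps/2$ and the earlier requirements hold, and finally $\Lambda$. None of these choices depends on the solution or on $T^*$.
\end{proof}

\subsection{Tracking and optimal states}

\begin{proof}[Proof of Theorem~\ref{track}]
Choose $0=\tau_0<\dots<\tau_J=T$, with steps of length at most one, and functions $\ph^1,\dots,\ph^J\in H$ with values in $[-1,1]$, such that $\ph^J=\ph_\Omega$ and the step function $\tilde\ph$ equal to $\ph^j$ on $(\tau_{j-1},\tau_j)$ satisfies $\int_Q|\tilde\ph-\ph_Q|^2\le\eps/4$. This is possible by taking the last step short. Let $\eps'>0$ be smaller than all step lengths, with $J(4|\Omega|+1)\eps'\le\eps/4$.

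We proceed by induction, starting from $K_1:=K$. Suppose that the therapy has been defined on $(0,\tau_{j-1})$, and that every solution of class $K$ satisfies (A4) at the time $\tau_{j-1}$ with a constant $K_j\ge K$. From $\tau_{j-1}$ on, we use the translated therapy of Theorem~\ref{main} for $K_j$, $\eps'$ and $\ph^j$. We do so until $\tau_j$ if $j<J$, and forever if $j=J$.

The controls on $(0,\tau_j)$ are now fixed bounded functions. Testing \eqref{s3} by $(1-\Delta)^{-1}\sigma$ and using $|\ph|\le1$, we bound $\sigma$ in $C([0,\tau_j];V^*)\cap L^2(0,\tau_j;H)$. In case (R), the argument leading to \eqref{load2}, applied to \eqref{s1}, then bounds $(\alpha\mu+\ph)(\tau_j)$ in $V^*$. In case (U), Theorem~\ref{main} keeps $\overline\ph(\tau_j)$ away from $\pm1$. All these bounds are uniform over the solutions of class $K$. This provides $K_{j+1}$ and completes the induction.

By \eqref{m1}, we have $\int_{\tau_{j-1}}^{\tau_j}\|\ph-\ph^j\|^2\le(4|\Omega|+1)\eps'$ for every $j$. Hence $\int_Q|\ph-\tilde\ph|^2\le\eps/4$ and $\int_Q|\ph-\ph_Q|^2\le\eps$. The assertions for $t\ge T$ follow from the last step, since $\tau_{J-1}+\eps'<T$.
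\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $j_n$ be the optimal value of $(CP)_n$, and put
\[
j_\infty:=\frac{\gamma_1}2\|\Pi\ph_\Omega-\ph_\Omega\|^2+\frac{\gamma_2}2\int_Q|\Pi\ph_Q-\ph_Q|^2 .
\]
For real numbers $v,v'$ with $|v|\le1$ we have $|v-v'|^2\ge|v-\Pi v'|^2+|\Pi v'-v'|^2$. Therefore
\[
\frac{\gamma_1}2\|\ph_n(T)-\Pi\ph_\Omega\|^2+\frac{\gamma_2}2\int_Q|\ph_n-\Pi\ph_Q|^2\le j_n-j_\infty .
\]
The strong solutions are of class $K$ for some $K$ that does not depend on the controls. For any $\eps$, the therapy given by Theorem~\ref{track} for the targets $\Pi\ph_Q$ and $\Pi\ph_\Omega$ is admissible in $(CP)_n$ for all large $n$, and its control cost tends to zero as $n\to\infty$. Since $\beta>0$, letting $n\to\infty$ and then $\eps\to0$ gives $\limsup_nj_n\le j_\infty$, and the assertion follows.
\end{proof}

\end{document}
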